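# SHARP STABILITY OF SUBCUBES IN THE EDGE-ISOPERIMETRIC INEQUALITY ON $\mathbb Z_2^n$

Claude

*Autonomous unpublished manuscript*

> **Abstract** We prove Ellis's conjecture that his stability theorem for the edge-isoperimetric inequality in the discrete cube needs no smallness hypothesis. If $|A|=2^k$ and the nearest subcube differs from $A$ in $\delta|A|$ points, then the edge boundary of $A$ exceeds the minimum by at least $|A|\delta\log_2(1/\delta)$. We obtain more, namely the exact answer for all $\delta\le\frac12$: the least possible excess is $|A|T(\delta)$, where $T$ is the Takagi function, and we classify the sets attaining it. For these sizes we also prove the conjecture of Ellis, Keller and Lifshitz that linear stability holds with constant $2$. For sets of arbitrary size we bound the isoperimetric deficit below by an explicit function of the distance to a subcube, valid at all distances and attained at infinitely many.

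## 1 Introduction

Every nonempty subset $A$ of the discrete cube $Q_n=\mathbb Z_2^n$ has edge boundary $|\partial A|\ge|A|\log(2^n/|A|)$, with equality precisely for subcubes. Logarithms are to base $2$ throughout. The stability problem is to compare

$$\epsilon(A)=\frac{|\partial A|}{|A|}-\log\frac{2^n}{|A|},\qquad \delta(A)=\min_{C}\frac{|A\triangle C|}{|A|},$$

where $C$ runs over subcubes. When $|A|=2^k$ we also write $\rho(A)$ for the same minimum over $k$-dimensional subcubes. Any other subcube differs from $A$ in at least $|A|/2$ points, so $\min(\delta(A),\frac12)=\min(\rho(A),\frac12)$.

Ellis [2] proved that there is an absolute constant $c>0$ such that, for $0\le \delta<c$,

$$|A|=2^k,\quad \rho(A)\ge\delta\qquad\Longrightarrow\qquad \epsilon(A)\ge\delta\log(1/\delta).\tag{1}$$

He conjectured that the restriction to small $\delta$ is unnecessary; see also [3, Section 1]. We settle this conjecture by showing that

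$$\epsilon(A)\ge\rho(A)\log(1/\rho(A))$$

for every set whose size is a power of two, and likewise with $\delta(A)$ in place of $\rho(A)$.

We also find the best possible right hand side of (1) for every $\delta\le\frac12$. It is the minimum of the Takagi function $T$ on $[\delta,\frac12]$, and in particular it equals $j2^{-j}$ at $\delta=2^{-j}$ for every $j\ge1$. One point of interpretation should be noted. The function $\delta\log(1/\delta)$ is not monotone, so when $\delta$ is only a lower bound for the distance, as in (1), it has to be replaced by $\frac12$ on the interval $(\frac14,\frac12)$. For all other $\delta$, (1) holds as it stands.

The paper is arranged as follows. In Section 2 we prove a family of linear stability inequalities with explicit constants. The idea is to slice along any coordinate, double the best subcube of each slice, and average the two resulting errors. We may weight missing and surplus points differently, and this freedom is essential later. In Section 3 we combine this with a count of edges relative to a fixed subcube to treat sets of arbitrary size. Section 4 specialises to powers of two and contains the main result, Theorem 4.3. In Section 5 we construct and classify the extremal sets and compute the exact stability function.

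Let us indicate the relation with earlier work. Stability for $|A|=2^{n-1}$ is due to Friedgut, Kalai and Naor [4]. Further cases, due to Bollobás, Leader and Riordan and to Samorodnitsky, are surveyed in [3]. Besides (1), Ellis [2] showed that $\delta(A)\le2\epsilon/\log(1/\epsilon)$ for sets of any size with $\epsilon=\epsilon(A)$ sufficiently small. He first finds a nearby subcube using an inequality of Talagrand, which is where smallness enters, and then improves the estimate by counting edges. We keep this two-step plan, and Lemma 3.1 is an exact form of his second step. The new ingredients, Propositions 2.1 and 4.2, replace the first step. Keevash and Long [7] describe sets of bounded $\epsilon$ by unions of subcubes.

Ellis, Keller and Lifshitz [3] proved that every $A$ has an extremal set $G$ of the same size with $|A\triangle G|\le K(|\partial A|-|\partial G|)$ for an absolute constant $K$, and they conjectured that $K=2$ suffices. We prove this when $|A|$ is a power of two. We do not settle their conjecture for other sizes.

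### Preliminaries

A subcube is a nonempty set obtained by fixing some coordinates. Let $e(A)$ be the number of edges inside $A$. Since $|\partial A|=n|A|-2e(A)$, the *deficit*

$$D(A)=|A|\,\epsilon(A)=|A|\log|A|-2e(A)$$

does not depend on the ambient dimension. We write $H(p)=-p\log p-(1-p)\log(1-p)$, with $0\log0=0$.

The Takagi function is the continuous function

$$T(x)=\sum_{j\ge0}2^{-j}\,\mathrm{dist}(2^jx,\mathbb Z),\qquad 0\le x\le1 .$$

From the definition,

$$T(1-x)=T(x),\qquad 2T(x/2)=x+T(x),\qquad T(2^{-j})=j2^{-j}.\tag{2}$$

The first two terms of the series give

$$T(x)\ge2x\ \text{ on }[0,\tfrac14],\qquad T(x)\ge\tfrac12\ \text{ on }[\tfrac14,\tfrac34].\tag{3}$$

Apart from Parseval's identity, the only result we use without proof is the edge-isoperimetric theorem of Harper, Lindsey, Bernstein and Hart [5, 9, 1, 6]. *Among subsets of $Q_n$ of a given size, the initial segment of the lexicographic order has the smallest boundary, or equivalently the most edges.* We call any minimiser *extremal*. For the equality cases in Proposition 5.3 we also use that the extremal sets are exactly the images of initial segments under automorphisms of $Q_n$ (see [3, Section 1]), so that they are connected.

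An initial segment of density $x$ in $Q_k$ has boundary $2^kT(x)$. This is well known, see for example [8], and follows from (2) by induction on $k$. Indeed, a segment of density at most $\frac12$ lies in a half of the cube, and the complement of a segment is isomorphic to a segment. A segment with at most $2^k$ points lies in a $k$-dimensional subcube. Hence for $k\le n$ and $0\le x\le1$,

$$|\partial B|\ge2^kT(x)\quad\text{if }B\subseteq Q_k,\ |B|=x2^k,\tag{4}$$

$$2e(R)\le2^k\big(kx-T(x)\big)\quad\text{if }R\subseteq Q_n,\ |R|=x2^k.\tag{5}$$

Finally, $D\ge0$ applied to initial segments gives, by continuity,

$$T(x)\ge x\log(1/x).\tag{6}$$

## 2 Linear stability with no smallness hypothesis

In this section we find a first approximating subcube for an arbitrary set. Let

$$J(p)=H(p)-2p,\qquad 0\le p\le\tfrac12 .$$

This function is concave and vanishes at both ends of the interval.

**Proposition 2.1** *Let $\alpha,\beta\ge0$, and suppose that for some $q\in(0,\frac12)$,*

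$$\alpha q\le J(q),\qquad(\alpha+\beta)(\tfrac12-q)\le J(q).$$

*Then for every nonempty $A\subseteq Q_n$ there is a subcube $C$ with*

$$\alpha|A\setminus C|+\beta|C\setminus A|\le D(A).$$

**Proof** Since $J(q)\le1-2q$, we have $\alpha+\beta\le2$. By concavity,

$$J(p)\ge\alpha p\quad(p\le q),\qquad J(p)\ge(\alpha+\beta)(\tfrac12-p)\quad(p\ge q).\tag{7}$$

Put $c(X,Y)=\alpha|X\setminus Y|+\beta|Y\setminus X|$. This obeys $c(X,Z)\le c(X,Y)+c(Y,Z)$. Let $c(A)$ be the minimum of $c(A,C)$ over subcubes $C$. We prove $c(A)\le D(A)$ by induction on $n$, the case $n=0$ being trivial.

Let $A_0,A_1\subseteq Q_{n-1}$ be the slices of $A$ in the last coordinate, where we may suppose $|A_0|\ge|A_1|$. If $A_1$ is empty, the induction hypothesis applies directly. Otherwise put

$$p=|A_1|/|A|,\qquad w=|A_1\setminus A_0|.$$

There are $|A_1|-w$ edges between the slices. This gives the identity underlying the usual inductive proof of $D\ge0$,

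$$D(A)=D(A_0)+D(A_1)+|A|J(p)+2w.\tag{8}$$

Let $C_0,C_1$ be subcubes attaining $c(A_0),c(A_1)$.

If $p\le q$, we use $C_0\times\{0\}$. By induction, (7) and (8),

$$c(A)\le c(A_0)+\alpha p|A|\le D(A_0)+|A|J(p)\le D(A).$$

If $p\ge q$, we use both $C_0\times\{0,1\}$ and $C_1\times\{0,1\}$. The triangle inequality gives

$$c(A)\le c(A_0,C_0)+c(A_1,C_0)\le2c(A_0)+c(A_1,A_0),$$

$$c(A)\le c(A_1,C_1)+c(A_0,C_1)\le2c(A_1)+c(A_0,A_1).$$

Now $c(A_1,A_0)+c(A_0,A_1)=(\alpha+\beta)|A_0\triangle A_1|$ and $|A_0\triangle A_1|=(1-2p)|A|+2w$. The average of the two bounds is therefore

$$c(A)\le c(A_0)+c(A_1)+(\alpha+\beta)\big((\tfrac12-p)|A|+w\big).$$

This is at most $D(A)$ by induction, (7), (8) and $\alpha+\beta\le2$. $\diamond$

We need two choices of the weights. Let $\kappa=3\log3-4=0.7548\ldots$

**Corollary 2.2** *Let $A\subseteq Q_n$ be nonempty.*

*(i) We have $\epsilon(A)\ge\kappa\,\delta(A)$.*

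*(ii) There is a subcube $C$ with $|A\setminus C|+\frac13|C\setminus A|\le D(A)$.*

**Proof** For (i) take $\alpha=\beta=\kappa$ and $q=\frac13$. Since $J(\frac13)=\log3-\frac43=\kappa/3$, both hypotheses hold with equality.

For (ii) take $\alpha=1$, $\beta=\frac13$ and $q=\frac27$. Both hypotheses then read $H(\frac27)\ge\frac67$. This is equivalent to $7^7\ge2^8\,5^5$, that is, to $823543\ge800000$. $\diamond$

The constant in (i) is best possible, since three points of a square have $\delta=\frac13$ and $\epsilon=\kappa/3$.

## 3 Sets of arbitrary size

Once a subcube is given, we can apply the edge-isoperimetric theorem separately inside and outside it. Such a splitting is used in [2] and [3]. We record it in a form that loses nothing.

**Lemma 3.1** *Let $A$ be nonempty and let $C$ be a $k$-dimensional subcube. Write*

$$|C\setminus A|=h2^k,\qquad|A\setminus C|=r2^k,\qquad|A|=m2^k,$$

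*and suppose $r\le1$. Let $b2^k$ be the number of edges from $A\cap C$ to $C\setminus A$. Then $b\ge T(h)$ and*

$$2^{-k}D(A)\ge m\log m+b+T(r)-2r .$$

**Proof** The bound on $b$ is (4) applied to $C\setminus A$ inside $C$. Next,

$$2e(A\cap C)=2^k\big(k(1-h)-b\big),\qquad2e(A\setminus C)\le2^k\big(kr-T(r)\big),$$

the first by counting degrees and the second by (5). A point outside a subcube has at most one neighbour in it, so at most $r2^k$ edges join $A\setminus C$ to $A\cap C$. As $m=1-h+r$, we obtain

$$2e(A)\le2^k\big(km-b-T(r)+2r\big).$$

We subtract this from $|A|\log|A|=2^km(k+\log m)$. $\diamond$

Define the continuous function

$$\varphi(\delta)=\begin{cases}\delta\log(1/\delta)-(1-\delta)\log(1+\delta),&0\le\delta\le\frac13,\\[2pt] \kappa\delta,&\delta\ge\frac13.\end{cases}$$

**Theorem 3.2** *Every nonempty $A\subseteq Q_n$ obeys $\epsilon(A)\ge\varphi(\delta(A))$. For each $j\ge2$, equality is attained by a set with $\delta(A)=1/(2^j-1)$.*

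**Proof** Write $\delta=\delta(A)$. By Corollary 2.2(i) we may assume $0<\delta\le\frac13$. Let $C$ be a nearest subcube, and put

$$x=|A\setminus C|/|A|,\qquad y=|C\setminus A|/|A|=\delta-x.$$

In the notation of Lemma 3.1 we have $m=1/(1+\delta-2x)\le\frac32$, $h=my$ and $r=mx\le\frac12$. Dividing the lemma by $m$ and using (6) gives $\epsilon(A)\ge G(x)$, where

$$G(x)=x\log\frac1x+y\log\frac1y-2x-(1-\delta)\log(1+\delta-2x).$$

For fixed $\delta$ this is concave on $[0,\delta]$, because

$$(\ln2)\,G''(x)=-\frac1x-\frac1y+\frac{4(1-\delta)}{(1+\delta-2x)^2}\le-\frac4\delta+\frac4{1-\delta}<0 .$$

So its minimum is at an endpoint. We have $G(0)=\varphi(\delta)$ and

$$G(\delta)-G(0)=(1-\delta)\log\frac{1+\delta}{1-\delta}-2\delta .$$

The right hand side is concave in $\delta$, since $s\log(t/s)$ is jointly concave in $s,t>0$. It vanishes at $\delta=0$ and $\delta=\frac13$, so it is nonnegative between them. Hence $G(x)\ge\varphi(\delta)$.

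For equality, let $A$ be $Q_j$ with one point removed. This is not a subcube, so $\delta=1/(2^j-1)$. Its boundary in $Q_j$ has $j$ edges, so $\epsilon(A)=j\delta-\log(1+\delta)$. Substituting $j=\log(1+\delta)+\log(1/\delta)$ gives $\varphi(\delta)$. $\diamond$

Thus for unrestricted sizes the correction to $\delta\log(1/\delta)$ in $\varphi$ cannot be reduced. It disappears when the numbers of missing and surplus points are equal, which is the case we consider next.

## 4 Sets whose size is a power of two

Let $|A|=2^k$. Lemma 3.1 will give the right answer when $A$ is fairly close to a $k$-dimensional subcube. However, the subcube supplied by Section 2 may have a different dimension. The weights in Corollary 2.2(ii) are chosen so that only dimension $k+1$ causes any difficulty. In that case $A$ fills about half of the subcube, and a standard spectral estimate, of the kind used in [4], is effective.

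**Lemma 4.1** *Let $B\subseteq Q_l$, $l\ge1$, have density $\mu$. Let $\mu+t$ be its largest density in a subcube of dimension $l-1$. Then*

$$2^{-l}|\partial B|\ge\frac{4\mu(1-\mu)}{1+2t}.$$

**Proof** Expand the indicator function of $B$ in characters of $\mathbb Z_2^l$, as $f=\sum_S\hat f(S)\chi_S$ with $\chi_S(z)=(-1)^{\sum_{i\in S}z_i}$. Put $b=2^{-l}|\partial B|$. Parseval's identity, applied to $f$ and to its differences in the $l$ directions, gives

$$\sum_{S\ne\emptyset}\hat f(S)^2=\mu(1-\mu),\qquad b=2\sum_S|S|\,\hat f(S)^2 .$$

Hence

$$b\ge4\mu(1-\mu)-2\sum_i\hat f(\{i\})^2.$$

The densities of $B$ in the two halves determined by coordinate $i$ are $\mu\pm\hat f(\{i\})$, so $t=\max_i|\hat f(\{i\})|$. Also, $2^l|\hat f(\{i\})|$ is at most the number of boundary edges in direction $i$. Therefore $\sum_i\hat f(\{i\})^2\le tb$, and the result follows. $\diamond$

**Proposition 4.2** *Let $|A|=2^k$, and let $C$ be a subcube of dimension $k+1$ with $|A\setminus C|=x|A|$.*

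*(i) If $x\le\frac14$, then $\epsilon(A)\ge\rho(A)/2$.*

*(ii) If $x\le\frac18$ and $\rho(A)\ge\frac34$, then $\epsilon(A)>\frac12$.*

**Proof** Assume $x\le\frac14$. We apply Lemma 3.1 in dimension $k+1$, with $m=\frac12$ and $r=x/2$. Using (2) and (3),

$$\epsilon(A)\ge-1+2b+2T(x/2)-2x=2b-1+T(x)-x\ge2b-1+x .$$

The density of $A\cap C$ in $C$ is $\mu=(1-x)/2$. Let $t$ be as in Lemma 4.1 for this set, and put $u=1+2t\ge1$. Then $b\ge(1-x^2)/u\ge1/u-x^2$. Since $2x^2\le x/2$, we obtain

$$\epsilon(A)\ge\frac2u-1+\frac x2.\tag{9}$$

On the other hand, some half of $C$ is a $k$-dimensional subcube containing $(\mu+t)|A|$ points of $A$. Hence

$$\rho(A)\le2(1-\mu-t)=2+x-u.\tag{10}$$

Part (i) follows from (9), (10) and the inequality $2/u\ge2-u/2$.

In the situation of (ii), (10) gives $u\le\frac54+x$. By convexity, $2/(\frac54+x)\ge\frac85-\frac{32}{25}x$. So (9) gives

$$\epsilon(A)\ge\frac35-\frac{39}{50}\,x\ge\frac{201}{400}.\qquad\diamond$$

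We can now prove the main result.

**Theorem 4.3** *Let $A\subseteq Q_n$ with $|A|=2^k$, and write $\epsilon=\epsilon(A)$ and $\rho=\rho(A)$.*

*(i) If $\rho\le1$, then $\epsilon\ge T(\rho)$.*

*(ii) If $\rho\ge\frac14$, then $\epsilon\ge\frac12$.*

*(iii) In all cases, $\epsilon\ge\rho/2$.*

**Proof** For (i), apply Lemma 3.1 to a nearest $k$-dimensional subcube. Then $m=1$ and $h=r=\rho/2$, so by (2),

$$\epsilon\ge2T(\rho/2)-\rho=T(\rho).$$

By (3), this also proves (ii) for $\frac14\le\rho\le\frac34$.

It remains to prove (iii), and (ii) for $\rho\ge\frac34$. Let $C$ be the subcube of Corollary 2.2(ii), and put $x=|A\setminus C|/|A|$ and $s=|C|/|A|$. Then $s$ is a power of two, $|C\setminus A|=(s-1+x)|A|$, and

$$\epsilon\ge x+\tfrac13(s-1+x).\tag{11}$$

There are four cases.

*Case $s\le\frac12$.* Here $\epsilon\ge x\ge1-s\ge\frac12$. Enlarging $C$ to a $k$-dimensional subcube shows that $\rho\le2x\le2\epsilon$.

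*Case $s=1$.* Here $\rho\le2x$, so (11) gives $\epsilon\ge\frac43x\ge\frac23\rho$. This proves (iii), and it gives $\epsilon\ge\frac12$ when $\rho\ge\frac34$.

*Case $s=2$.* Here (11) reads $\epsilon\ge(1+4x)/3$. This proves (ii) if $x\ge\frac18$, and otherwise (ii) follows from Proposition 4.2(ii). If $x\le\frac14$, then (iii) is Proposition 4.2(i). If $x>\frac14$, we use that some half of $C$ contains at least $(1-x)|A|/2$ points of $A$. This gives

$$\frac\rho2\le\frac{1+x}2\le\frac{1+4x}3\le\epsilon .$$

*Case $s\ge4$.* Here (11) gives $\epsilon\ge1$, while $\rho\le2$. $\diamond$

**Corollary 4.4** (Ellis's conjecture) *If $|A|=2^k$ and $\delta$ denotes either $\delta(A)$ or $\rho(A)$, then*

$$|\partial A|\ge2^k\big(n-k+\delta\log(1/\delta)\big).$$

**Proof** If $\delta<\frac12$, then $\delta=\rho(A)$, and we use Theorem 4.3(i) and (6). If $\delta\ge\frac12$, then $\rho(A)\ge\frac12$ and $\delta\log(1/\delta)\le\frac12$, and we use Theorem 4.3(ii). $\diamond$

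**Corollary 4.5** (The Ellis–Keller–Lifshitz conjecture for powers of two) *If $|A|=2^k$, there is a $k$-dimensional subcube $C$ with*

$$|A\triangle C|\le2\big(|\partial A|-|\partial C|\big).$$

**Proof** This is Theorem 4.3(iii) multiplied by $2|A|$. $\diamond$

## 5 Extremal sets and the exact stability function

We now show that Theorem 4.3(i) is attained at every possible distance up to $\frac12$. Note that $\rho(A)$ is always a multiple of $2^{1-k}$. The construction is the one behind Ellis's examples at distances $2^{-j}$, with an initial segment moved in place of a subcube.

**Proposition 5.1** *Let $2\le k<n$, and let $x\in(0,\frac12]$ be a multiple of $2^{1-k}$. Then there is $A\subseteq Q_n$ with*

$$|A|=2^k,\qquad\delta(A)=\rho(A)=x,\qquad\epsilon(A)=T(x).$$

**Proof** Let $L\subseteq Q_{k-1}$ be the initial segment of density $x$. In $Q_{k+1}=Q_2\times Q_{k-1}$, take

$$A=\big(\{00\}\times Q_{k-1}\big)\ \cup\ \big(\{01\}\times(Q_{k-1}\setminus L)\big)\ \cup\ \big(\{10\}\times L\big).$$

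Each square $Q_2\times\{z\}$ meets $A$ in an edge. Hence $|A|=2^k$, and there are $2^k$ boundary edges in the first two directions. The other directions contribute $2|\partial L|=2^kT(x)$. So $\epsilon(A)=T(x)$.

The largest proportion of $A$ in a half of $Q_{k+1}$ is $1-x/2$ for the first coordinate, $(1+x)/2$ for the second, and $\frac12$ for each of the others. Since $x\le\frac12$, this gives $\rho(A)=x$, and hence $\delta(A)=x$.

Finally, embed $Q_{k+1}$ in $Q_n$. This does not change $\epsilon(A)$. It does not change $\rho(A)$ either, since the intersection of a $k$-dimensional subcube with $Q_{k+1}$ lies in a half of $Q_{k+1}$. $\diamond$

The best possible right hand side of (1) is

$$f(\delta)=\inf\{\epsilon(A):\ n\ge1,\ A\subseteq Q_n,\ |A|\text{ a power of two},\ \rho(A)\ge\delta\}.$$

For $\delta\le\frac12$, it makes no difference if $\rho(A)$ is replaced here by $\delta(A)$.

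**Theorem 5.2** *For $0<\delta\le\frac12$,*

$$f(\delta)=\min_{\delta\le x\le1/2}T(x).$$

*In particular, $f(2^{-j})=j2^{-j}$ for all $j\ge1$, and $f=\frac12$ on $[\frac14,\frac12]$. For $\delta>0$, the implication (1) is valid if and only if $\delta\notin(\frac14,\frac12)$.*

**Proof** Suppose $\rho(A)\ge\delta$. By Theorem 4.3 we have $\epsilon(A)\ge T(\rho(A))$ if $\rho(A)\le\frac12$, and $\epsilon(A)\ge\frac12=T(\frac12)$ otherwise. This gives the lower bound for $f$. The upper bound follows from Proposition 5.1, the density of the dyadic rationals and the continuity of $T$. The value on $[\frac14,\frac12]$ then follows from (3).

By (6) and the concavity of $x\log(1/x)$, we have

$$f(\delta)\ge\min\{\delta\log(1/\delta),\tfrac12\}.$$

For $\delta\le\frac14$ the right hand side is $\delta\log(1/\delta)$. This proves (1) in that range, and with (2) it gives the values at $2^{-j}$. For $\delta\ge\frac12$, (1) follows from Theorem 4.3(ii). For $\frac14<\delta<\frac12$ we have $\delta\log(1/\delta)>\frac12=f(\delta)$. $\diamond$

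**Proposition 5.3** *Let $|A|=2^k$ and $0<\rho(A)\le\frac12$, and let $C$ be a nearest $k$-dimensional subcube. Then $\epsilon(A)=T(\rho(A))$ if and only if the following both hold.*

*(i) The sets $C\setminus A$ and $A\setminus C$ are extremal.*

*(ii) For some coordinate fixed in $C$, flipping that coordinate maps $A\setminus C$ into $A\cap C$.*

**Proof** Equality in Theorem 4.3(i) means equality in each of the three estimates used in Lemma 3.1. Two of these say that $C\setminus A$ and $A\setminus C$ are extremal. The third says that every point of $A\setminus C$ has a neighbour in $A\cap C$. So (i) and (ii) imply equality.

Conversely, suppose equality holds. Then each point of $A\setminus C$ disagrees with $C$ in exactly one fixed coordinate. Two such points with different coordinates are not adjacent. Since $A\setminus C$ is extremal it is connected, so the coordinate is the same for all its points. This is (ii). $\diamond$

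As an illustration, take $|A|=16$ and $n\ge5$, and suppose that exactly $i$ points must be moved to turn $A$ into a subcube. For $i=1,2,3,4$, the least possible values of $|\partial A|-16(n-4)$ are $16\,T(i/8)=6,8,10,8$ respectively. For $i>4$ the excess is at least $\max(8,i)$. So the optimal excess is not monotone in the distance, and at $i=3$ it is strictly larger than the value $8.49\ldots$ given by $16\,\delta\log(1/\delta)$.
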